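\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\newcommand{\Lay}{\mathcal L}
\newcommand{\wsat}{\omega_{rms,{\rm sat}}}

\begin{document}

\title{Exact critical exponents for the transition from order to chaos in the oval billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical behavior of the chaotic layer of the oval billiard $R(\theta)=1+\epsilon\cos(p\theta)$ for every integer $p\ge2$. For $p=2$, simulations have given an order parameter $\wsat\propto\epsilon^{0.507(2)}$ and have placed the transition in the universality class of the Fermi--Ulam model. We prove that this is not the law as $\epsilon\to0$. The order parameter built on the squared reflection angle has exact order $\epsilon^{5/8}$ for even $p$ and $\epsilon^{5/4}$ for odd $p$. The upper bound holds for all small $\epsilon$ and for any ensemble in the layer. The lower bound holds for the uniform ensemble, outside a set of $\epsilon$ of finite logarithmic measure, and does not assume ergodicity. If the squared angle is measured from the lower envelope of the layer, the order parameter vanishes faster than any power. The proof rests on exponential bounds, from both sides, for the area of the layer. The bound from below comes from continuing the separatrices to complex values of the deformation.
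\end{abstract}
\maketitle

\section{Introduction}
\label{sec1}

A billiard is a point particle that travels in straight lines inside a closed curve and is reflected specularly each time it reaches the curve \cite{tab}. The shape of the curve decides what kind of motion results. The circle and the ellipse are integrable and the stadium is ergodic, whereas smooth convex tables typically show invariant curves side by side with chaotic layers \cite{berry,bfls}. The oval $R(\theta)=1+\epsilon\cos(p\theta)$ offers a simple path from the first situation to the last.

Leonel, de Almeida, Tarigo, Marti and Oliveira \cite{source,letter} proposed to treat the limit $\epsilon\to0$ as a continuous phase transition. Their order parameter $\wsat$ measures the long-time dispersion of the squared reflection angle in the chaotic layer that surrounds the longest chords. For $p=2$, a numerical fit gave $\wsat\propto\epsilon^{\tilde\alpha}$ with $\tilde\alpha=0.507(2)$. From it they inferred a divergent susceptibility and the universality class of the Fermi--Ulam model \cite{fum}; see also Refs.~\cite{review,selection}.

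In this paper we derive the exponent. The natural small parameter is $h\propto\sqrt\epsilon$ for even $p$ and $h\propto\epsilon$ for odd $p$. The layer reaches angles of order $h$, but its thickness is exponentially small in $1/h$. An orbit inside it therefore alternates excursions of about $1/h$ collisions with waits of about $1/h^2$ collisions next to a longest chord. The angle is of order $h$ only during a fraction $h$ of the time, so its $m$th moment is of order $h^{m+1}$. This leads to $\wsat\asymp h^{5/4}$, that is,
\begin{equation}
\tilde\alpha=5/8\quad(p\ \text{even}),\qquad \tilde\alpha=5/4\quad(p\ \text{odd}).
\end{equation}

We turn this picture into a proof in four steps.
(1) We show that the separatrices split, except possibly at isolated values of $\epsilon$.
(2) We convert this qualitative fact into an exponential lower bound for the area of the layer.
(3) We confine the layer between invariant curves that are exponentially close to each other.
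(4) We deduce the time averages from these two bounds, using only the conservation of area.

Section~\ref{sec2} introduces the mapping and its form near the circle. Step (1) is carried out in Sec.~\ref{sec3}. The order parameter is defined and the main theorem is stated in Sec.~\ref{sec4}. Step (2) occupies Sec.~\ref{sec5}, and steps (3) and (4) occupy Sec.~\ref{sec6}. Section~\ref{sec7} relates the result to earlier work, Sec.~\ref{sec8} lists what remains open, and Sec.~\ref{sec9} concludes. Two technical lemmas are proved in the appendices.

\section{The model and the mapping}
\label{sec2}

We fix an integer $p\ge2$. The letters $c,C$ denote positive constants that depend only on $p$ and on any index they carry, and $f\asymp g$ means $cg\le f\le Cg$.

Let $P(\theta)=R(\theta)(\cos\theta,\sin\theta)$. The curvature is positive for $\epsilon<\epsilon_c=1/(1+p^2)$ and vanishes at isolated points for $\epsilon=\epsilon_c$ \cite{ol}. We always take $0<\epsilon\le\epsilon_c$. If $\alpha$ is the angle between the trajectory and the tangent, we put $\gamma=\alpha-\pi/2$ and $y=|P'(\theta)|\sin\gamma$. The billiard map $T:(\theta_0,y_0)\mapsto(\theta_1,y_1)$ is then generated by the chord length $\ell=|P(\theta_0)-P(\theta_1)|$:
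\begin{equation}
y_0=\partial_1\ell,\qquad y_1=-\partial_2\ell,\qquad \partial_1\partial_2\ell>0 .
\label{gen}
\end{equation}
It is an exact area-preserving diffeomorphism of the open phase cylinder, analytic also in $\epsilon$. We write $d=\theta_1-\theta_0-\pi$, and we work mostly with $F=T^2$, lifted by subtracting $2\pi$ from $\theta_2$.

\begin{lemma}\label{diam}
The longest chords have $k$ end points, where $k=p$ for even $p$ and $k=2p$ for odd $p$. They are nondegenerate maxima of $\ell$. The corresponding $k$ points of phase space, called the saddles, are hyperbolic fixed points of $F$ with positive eigenvalues and non-vertical eigenvectors. The map $T$ advances the saddles by $k/2$ places.
\end{lemma}

\begin{proof}
For even $p$ we have $\ell\le R(\theta_0)+R(\theta_1)\le2(1+\epsilon)$, with equality only when $d=0$ and $p\theta_0\in2\pi\mathbb Z$. In the displacements $x_0,x_1$ of the two ends, the quadratic part of $\ell$ is $-\frac{\epsilon p^2}{2}(x_0^2+x_1^2)-\frac{1+\epsilon}{4}(x_1-x_0)^2$, which is negative definite.

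For odd $p$ we have $\epsilon\le1/10$. With $B=pd/2$ and $A=p\theta_0+B$,
\[
\ell^2/4=(1+\epsilon\sin A\sin B)^2\cos^2(B/p)+\epsilon^2(1-\sin^2A)\cos^2B\,\sin^2(B/p).
\]
If $|B|\ge\pi/2$, this is at most $1+2\epsilon+\epsilon^2-\sin^2(\pi/2p)<1$, because $\sin(\pi/2p)\ge3/(2p)$. If $B=0$, it equals $1$. If $0<B<\pi/2$, its derivative with respect to $\sin A$ is at least $2\epsilon\sin B\,(\frac9{10}\cdot\frac34-\frac1{10})>0$. The maximum in $A$ is thus nondegenerate and occurs at $\sin A=1$, where $\ell/2=(1+\epsilon\sin B)\cos(B/p)$. The logarithm of this function has negative second derivative, increases at $0$ and decreases at $\pi/2$. It has a unique maximum $B_*\in(0,\pi/2)$, with $B_*=O(\epsilon)$ and $\ell>2$. Negative $B$ follows by symmetry. The end points are therefore $p\theta\equiv\pm(\pi/2-B_*)$ modulo $2\pi$, and $T$ advances them by $p$ places.

Along a longest chord, the linearized motion obeys $x_{n+1}+x_{n-1}=a_nx_n$. Here $a_n$ alternates between the positive numbers $-2\ell_{11}/\ell_{12}$ and $-2\ell_{22}/\ell_{12}$, and $a_1a_2>4$ by nondegeneracy. Hence ${\rm tr}\,DF=a_1a_2-2>2$. A vertical vector has $x_0=0$ and $x_2=a_1x_1\ne0$, so it is not an eigenvector.
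\end{proof}

We now expand the map near $\gamma=0$. Put $\rho=\epsilon\cos p\theta$ and $u=\epsilon(e^{ip\theta},e^{-ip\theta})$, evaluated at $\theta_0$. The identity $\ell^2=(R_0+R_1)^2-4R_0R_1\sin^2(d/2)$, with $R_i=R(\theta_i)$, gives
\[
\ell=2\cos(d/2)+\rho(\theta_0)+(-1)^p\rho(\theta_0+d)+d^2\chi_0(d,u),
\]
where $\chi_0$ is holomorphic near $0\in\mathbb C^3$ and vanishes at $u=0$. By Eq.~(\ref{gen}),
\[
y_0=\sin(d/2)+\rho'(\theta_0)+O(|d||u|),\qquad
y_1-y_0=-\rho'(\theta_0)-(-1)^p\rho'(\theta_0+d)+O(|d|^2|u|).
\]
Thus $d$ and $y_1$ are holomorphic functions of $(y_0,u)$. Let $s=|y_0|+|u|$. For odd $p$, one collision gives $d=2(y_0-\rho')+O(s^2)$ and $y_1-y_0=2\rho''(y_0-\rho')+O(s^3)$, and $\rho$ changes sign at the next collision. Two collisions therefore give
\begin{align*}
p\text{ even:}\quad&\theta_2-\theta_0-2\pi=4y_0+O(|u|+|y_0|^3),& y_2-y_0&=-4\rho'+O(|u|s),\\
p\text{ odd:}\quad&\theta_2-\theta_0-2\pi=4y_0+O(s^2),& y_2-y_0&=-4\rho'\rho''+O(s^3).
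\end{align*}
We introduce $z=(q,v)$, with $y=\mu v$, and the parameter $h$ by
\begin{equation}
\begin{array}{llll}
p\text{ even:}\quad&q=p\theta,&\mu=\sqrt\epsilon,&h=4p\sqrt\epsilon,\\
p\text{ odd:}&q=2p\theta+\pi,\quad&\mu=p\epsilon/2,\quad&h=4p^2\epsilon.
\end{array}
\label{scal}
\end{equation}
In both cases $\mu$ is a constant multiple of $h$, and the map takes the same form:
\begin{equation}
F_h(z)=z+hV(z)+O(|h|^2Q^3),\qquad V(q,v)=(v,\sin q).
\label{near}
\end{equation}
It is holomorphic in $(z,h)$ and satisfies this estimate on the complex domain
\[
\mathcal B_Q=\{|v|\le Q,\ |e^{\pm iq}|\le Q^2\},\qquad Q\ge1,\quad |h|Q\le c .
\]
The field $V$ is the pendulum $H_0=v^2/2+\cos q-1$. The saddles lie at $(2\pi j+O(h),0)$. The map $F$ is reversed by $v\mapsto-v$ and by the reflection in each line $q=\pi+2\pi j$, since these lines correspond to symmetry axes of the table. We denote by $S$ the reflection in $q=\pi$, and by $O$ and $O'=SO$ the saddles just to the left and to the right of that line.

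Areas, written $|\cdot|$, are measured in $(q,v)$. They differ from the usual invariant measure by a factor proportional to $h$.

Around a saddle $(q_j,0)$ we use the coordinates $a=q-q_j+v$ and $b=q-q_j-v$, and the box $U_j=\{|a|,|b|<b_0\}$.

\begin{lemma}\label{cone}
For a small fixed $b_0$ and all small $h>0$, the points whose first $n$ iterates stay in $U_j$ have area at most $Ce^{-nh/2}$. A point whose whole past stays in $U_j$ lies on the local unstable manifold, on the branch given by the sign of $a$.
\end{lemma}

\begin{proof}
In the box, $DF$ differs from ${\rm diag}(1+h,1-h)$ by at most $h/4$ in the maximum norm. For two points with $|\Delta b|\le|\Delta a|$, this inequality persists under $F$, while $\Delta a$ keeps its sign and grows by a factor at least $1+3h/4$. So on each line $b={\rm const}$ the surviving points form a set of diameter at most $C(1+3h/4)^{-n}$. If instead $|\Delta b|>|\Delta a|$, then $|\Delta b|$ grows geometrically backward in time. Comparing a point with the saddle gives the second claim.
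\end{proof}

\section{Symmetry breaking}
\label{sec3}

Once angular momentum ceases to be conserved, the circle $\gamma=0$ of period-two orbits is replaced by saddles and their separatrices. This does not yet create chaos, since the separatrices may coincide, as they do in the ellipse. We show that in the oval they do not.

Let $W$ be the unstable branch that leaves $O$ toward increasing $\theta$. A fundamental arc is an arc of $W$ from a point to its image under $F$. We call $W$ a \emph{connection} if some iterate of a fundamental arc lies in the local stable manifold of $O'$.

Two classical results are needed. By Birkhoff's theorem, a non-contractible invariant simple closed curve of a billiard with positive curvature is a Lipschitz graph over $\theta$ \cite{herman,tab}. By Mather's theorem, a convex $C^2$ table with a point of zero curvature has no such curve \cite{mather}.

\begin{proposition}\label{split}
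The values of $\epsilon$ for which $W$ is a connection have no accumulation point in $(0,\epsilon_c]$.
\end{proposition}

\begin{proof}
Suppose that $W$ is a connection. Its images under $T$ and under the rotations by $2\pi/p$ join each saddle to the next one. There is exactly one such arc from each saddle. For odd $p$, this is because rotations advance the saddles by two places and $T$ by $p$ places. For even $p$, it is because $a_1=a_2>2$ in Lemma~\ref{diam}, so that $T$ followed by a half-turn preserves $W$. Unstable branches of different saddles are disjoint. The arcs and the saddles thus form a non-contractible $T$-invariant simple closed curve. Hence $\epsilon\ne\epsilon_c$, and $W$ is a graph $y(\theta)$ over the interval $(\theta_O,\theta_{O'})$.

On this graph $F$ acts by an increasing map $f$ with $f(\theta)>\theta$. Differentiating with the help of Eq.~(\ref{gen}), and integrating from the saddle, we find
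\[
2\ell_{\max}-\ell(\theta,\theta_1)-\ell(\theta_1,\theta_2)=\int_\theta^{f(\theta)}y(x)\,dx .
\]
Since $|y|\le C$, it follows that
\begin{equation}
f(\theta)-\theta\ \ge\ c\,\big[\ell_{\max}-\max_{\theta'}\ell(\theta,\theta')\big].
\label{speed}
\end{equation}
The right-hand side is continuous in $(\theta,\epsilon)$ and is positive for $\theta_O<\theta<\theta_{O'}$.

Now let $\epsilon_i\to\epsilon_*\in(0,\epsilon_c]$ be distinct parameters with a connection. For $\epsilon$ near $\epsilon_*$, the local stable manifold of $O'$ is a graph $y=Y(\theta,\epsilon)$ over an interval $|\theta-\theta_{O'}|<s_0$ of fixed size. We can also parametrize a fundamental arc as $J(t,\epsilon)$, $0\le t\le1$. Both $Y$ and $J$ are analytic. By Eq.~(\ref{speed}), there is an $N$ independent of $i$ such that $F^NJ(t,\epsilon_i)$ lies on the stable graph, over $|\theta-\theta_{O'}|\le s_0/2$, for all $t$ and all large $i$.

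By continuity, the function $y-Y(\theta,\epsilon)$ evaluated at $F^NJ(t,\epsilon)$ is defined and analytic for all $t$ and all $\epsilon$ near $\epsilon_*$. It vanishes at the $\epsilon_i$, so it vanishes identically. Thus $W$ is a connection for every $\epsilon$ near $\epsilon_*$. The set of accumulation points is therefore open as well as closed in $(0,\epsilon_c]$. It does not contain $\epsilon_c$, so it is empty.
\end{proof}

\section{Order parameter and its susceptibility}
\label{sec4}

We first make the chaotic stripe precise. A \emph{barrier} is an $F$-invariant simple closed curve that avoids the saddles. For each barrier, take the components of its complement that contain a saddle, and form the closure of their union. The \emph{layer} $\Lay$ is the intersection of these sets over all barriers.

In words, $\Lay$ consists of the points that no barrier separates from the saddles. It is closed, is invariant under $T$, and is symmetric under $\gamma\mapsto-\gamma$. It contains the separatrices and the chaotic sea around them. Like the stripe between the envelopes in Ref.~\cite{source}, it also contains the small islands embedded in that sea.

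Following Ref.~\cite{source}, let $\omega=\gamma^2-\gamma_{\min}^2$, and let a bar denote the average over $n$ collisions. We set
\begin{equation}
\sigma(z)=\limsup_{n\to\infty}\Big(\overline{\omega^2}-\overline\omega^{\,2}\Big)^{1/2},\qquad
\wsat=\langle\sigma\rangle^{1/2},
\end{equation}
where $\langle\cdot\rangle$ is an average over initial conditions in $\Lay$. By the ergodic theorem, the time averages converge for almost every $z$.

Reference~\cite{source} leaves open whether $\gamma_{\min}$ depends on $\theta$, so we treat both readings. In reading (I), $\gamma_{\min}$ is a constant, whose value does not affect $\sigma$. In reading (II), it is the lower envelope $\gamma_{\min}(\theta)=\min\{|\gamma|:(\theta,\gamma)\in\Lay\}$.

\begin{theorem}\label{main}
Let $p\ge2$, and let $h$ and $\mu$ be given by Eq.~(\ref{scal}). There are $\epsilon_0>0$ and a set $\mathcal E\subset(0,\epsilon_0)$ with $\int_{\mathcal E}d\epsilon/\epsilon<\infty$ such that the following hold.

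\noindent{\rm(a)} For all $\epsilon<\epsilon_0$, we have $\max_\Lay|\gamma|=2\mu\,(1+O(h))$ and $|\Lay|\le e^{-c/h}$. In reading {\rm(II)}, $\wsat\le e^{-c/h}$ for any ensemble in $\Lay$.

\noindent{\rm(b)} For all $\epsilon<\epsilon_0$ and $m\ge1$, every orbit in $\Lay$ has $\limsup\overline{|\gamma|^m}\le C_mh^{m+1}$. In reading {\rm(I)}, $\wsat\le Ch^{5/4}$ for any ensemble in $\Lay$.

\noindent{\rm(c)} For $\epsilon\in(0,\epsilon_0)\setminus\mathcal E$, we have $|\Lay|\ge e^{-C/h}$. All initial conditions in $\Lay$, apart from a fraction at most $e^{-1/h}$, satisfy $\lim\overline{|\gamma|^m}\asymp h^{m+1}$ for each $m\ge1$, with constants depending on $m$. In reading {\rm(I)}, the ensemble that is uniform on $\Lay$ gives
\begin{equation}
\wsat\asymp h^{5/4}\asymp\begin{cases}\epsilon^{5/8},&p\text{ even},\\ \epsilon^{5/4},&p\text{ odd}.\end{cases}
\end{equation}
\end{theorem}

The fraction of the interval $(\epsilon,2\epsilon)$ occupied by $\mathcal E$ tends to zero with $\epsilon$. No other exponent can therefore describe the limit in reading (I). Parts (a) and (b) involve no exceptional set. They already exclude $\tilde\alpha=0.507$ and $\tilde\alpha=1/2$ as $\epsilon\to0$, in both readings.

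The order parameter need not be differentiable in $\epsilon$, so we measure the susceptibility by the difference quotient $\bar\chi=\wsat/\epsilon$. In reading (I) and outside $\mathcal E$, it diverges as $\epsilon^{-3/8}$ for even $p$ and vanishes as $\epsilon^{1/4}$ for odd $p$. In reading (II) it vanishes faster than any power.

The proof of the theorem is completed at the end of Sec.~\ref{sec6}.

\section{Elementary excitation}
\label{sec5}

Transport across the layer takes place through the lobes enclosed between the split separatrices, and their area sets the step of the diffusion. We need a lower bound for this area. It comes from the observation that a bounded holomorphic function in a half-plane cannot decay faster than exponentially, unless it is zero. The two ingredients are the following lemmas, proved in Appendices~\ref{appA} and~\ref{appB}.

\begin{lemma}\label{complex}
Let $\mathcal D=\{h\in\mathbb C:|h|<h_0,\ {\rm Re}\,h>|h|^{31/30}\}$, with $h_0$ small. There is a holomorphic function $g(w,h)=2+O(|h|^{1/2})$, defined for $h\in\mathcal D$ and $|w|<|h|^{2/3}$, with the following property. For real $h$, the graph $q=\pi+w$, $v=g(w,h)$ over real $w$ is an arc of $W$. It contains the points $F^{\pm1}z_*$, where $z_*=(\pi,g(0,h))$.
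\end{lemma}

\begin{lemma}\label{half}
Let $G\not\equiv0$ be bounded and holomorphic in ${\rm Re}\,Z>0$. Then there is a constant $K$ such that $|G(x)|\ge e^{-Kx}$ for all $x\ge1$ outside a set on which $\int dx/x$ is finite.
\end{lemma}

\begin{proposition}\label{area}
Outside a set $\mathcal E$ of finite logarithmic measure, $|\Lay|\ge e^{-C/h}$ for small $\epsilon$.
\end{proposition}

\begin{proof}
For real $h$, the reflection $S$ turns the graph of Lemma~\ref{complex} into an arc $v=g(-w,h)$ of the stable manifold of $O'$. The distance between the two arcs is
\[
D(w,h)=g(w,h)-g(-w,h).
\]
The point $Fz_*=SF^{-1}z_*$ lies on both arcs, at some $w_1=2h+o(h)$. Hence $D$ vanishes at $0$ and at $w_1$, and the region between the arcs over $[0,w_1]$ is a union of lobes.

These lobes belong to $\Lay$. Indeed, a barrier cannot meet a stable or unstable manifold, for it would then contain a saddle. Nor can it lie inside a lobe, where $F$ strictly increases $q$. Each closed lobe is thus joined to $O$ by $W$ without meeting the barrier. We conclude that
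\begin{equation}
|\Lay|\ge\int_0^{w_1}|D(w,h)|\,dw .
\label{lobes}
\end{equation}

By Cauchy's estimate, each function $f_j(h)=h^j\partial_w^jD(0,h)$ is bounded and holomorphic in $\mathcal D$. Put $1/h=Z+Z^{59/60}$. For ${\rm Re}\,Z>Z_0$ with $Z_0$ large, we have
\[
|Z|/2\le|1/h|\le2|Z|,\qquad {\rm Re}(1/h)\ge\cos(59\pi/120)\,|Z|^{59/60}>|1/h|^{29/30},
\]
so $h\in\mathcal D$. If $D(\cdot,h)\equiv0$ for a real $h$, then $W$ is a connection. By Proposition~\ref{split}, this fails for some real $Z>Z_0$. Hence some $f_j$, regarded as a function of $Z$, is not identically zero. We fix this $j$ and apply Lemma~\ref{half} in the variable $Z-Z_0$. On the real axis, $d\epsilon/\epsilon$ and $dZ/Z$ are comparable in size. So, outside a set $\mathcal E$ of finite logarithmic measure,
\[
|\partial_w^jD(0,h)|\ge\eta:=e^{-C/h}.
\]

On $[0,w_1]$ we also have $|\partial_w^{j+1}D|\le Ch^{-j-1}$. Hence $|\partial_w^jD|\ge\eta/2$ on $[0,(j+1)t]\subset[0,w_1]$, where $t=c\eta h^{j+1}$. The $j$th finite difference of $D$ with step $t$ then has modulus at least $t^j\eta/2$ on $[0,t]$. Integrating it gives $2^j\int_0^{w_1}|D|\,dw\ge t^{j+1}\eta/2$. Together with Eq.~(\ref{lobes}), this proves the claim with a larger $C$.
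\end{proof}

\section{Barriers and stickiness}
\label{sec6}

We now bound the layer from outside and measure how long its orbits remain trapped near the saddles. Here $h$ is real and small, and we use two published theorems.

\emph{Averaging} \cite{neishtadt,bg}. Let $F_h={\rm id}+hV+O(h^2)$ be a real area-preserving family, holomorphic for small $|h|$ in a complex neighborhood of a rectangle. There is a unique formal field $V+hV_1+\cdots$ whose time-$h$ map is $F_h$, and its terms are Hamiltonian. A suitable truncation has a Hamiltonian $H=H_0+O(h)$ whose flow $\Phi^t$ satisfies
\begin{equation}
|F_h-\Phi^h|\le e^{-c_0/h}.
\label{avg}
\end{equation}
Both estimates hold in a smaller complex neighborhood that does not depend on $h$.

\emph{Small twist} \cite{moser}. Consider a map $(\varphi,r)\mapsto(\varphi+\beta r+\beta f_1,\ r+\beta f_2)$ of the annulus $1\le r\le2$, with $0<\beta\le1$. Suppose that every closed curve going around the annulus meets its image. There are $l$ and $\eta_0>0$, independent of $\beta$, such that $\|f_1\|_{C^l}+\|f_2\|_{C^l}<\eta_0$ implies the existence of an invariant curve going around the annulus.

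We apply the first theorem in the strip $|v|\le3$. By uniqueness, the formal field inherits the periodicity and the reversing symmetries of $F$. Thus $H$ is even in $v$ and symmetric about every line $q=\pi+2\pi j$. It is therefore single valued on the cylinder, and all its saddles have the same energy, which we set to zero.

\begin{proposition}\label{thin}
For all small $h$, the layer is contained in $\{|H|\le\delta,\ |v|<3\}$, where $\delta=e^{-c_1/h}$.
\end{proposition}

\begin{proof}
For small $E>0$, the level $H=E$ consists of two curves around the cylinder, each passing $m_0=k$ saddles. For small $E<0$, it consists of $k$ closed curves, each passing $m_0=2$ saddles. In each of these $k+2$ families the period is
\begin{equation}
\tau(E)=A_0(E)\log(1/|E|)+A_1(E),\qquad A_0(0)=m_0+O(h),
\label{period}
\end{equation}
where $A_0$ and $A_1$ are holomorphic and bounded in a disc independent of $h$. To see this, take Morse coordinates near a saddle, in which $H=x_1x_2$ and the area has a holomorphic density $\sum\varrho_{ij}x_1^ix_2^j$. The passage time is the integral of this density against $dx_1/x_1$ on $x_1x_2=E$. The terms with $i=j$ produce the logarithm. The other terms, and the time spent away from the saddles, are analytic in $E$.

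Let $\tau_0=\kappa/h$, with $\kappa$ small and fixed. In each family we use the coordinates $r=\tau_0/\tau(E)$ and $\varphi=2\pi t/\tau(E)$, where $t$ is the flow time from a fixed transversal. In them $\Phi^h$ becomes $(\varphi,r)\mapsto(\varphi+\beta r,r)$, with $\beta=2\pi h^2/\kappa$.

For $1/2\le r\le3$, Eq.~(\ref{period}) gives $e^{-2\tau_0}\le|E|\le e^{-\tau_0/(4k)}$ and $|\tau'(E)|\asymp1/|E|$. By Gronwall's inequality, the derivatives of $\Phi^t$ of order at most $l+1$ are bounded by $e^{C\tau_0}$ for $|t|\le2\tau_0$. So the map $(\varphi,r)\mapsto(q,v)$ has $C^{l+1}$ norm at most $e^{C\tau_0}$. Its Jacobian has modulus $\tau|dE/dr|/2\pi\ge e^{-C\tau_0}$, so its inverse obeys a bound of the same form. None of these constants $C$ depends on $\kappa$.

By Eq.~(\ref{avg}) and Cauchy's estimate, $F$ differs from the twist by at most $e^{(C\kappa-c_0)/h}$ in the $C^l$ norm. This is $o(\beta)$ when $\kappa$ is small. The intersection property holds because $F$ is exact and preserves area. The small twist theorem thus yields a barrier in each family. These barriers confine $\Lay$ to $|H|\le e^{-\tau_0/(4k)}$.
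\end{proof}

The thinness of the layer forces every orbit to wait for a long time near the saddles.

\begin{proposition}\label{upper}
Along every $F$-orbit in $\Lay$, the upper time average of $|v|$ is at most $Ch$.
\end{proposition}

\begin{proof}
Take $z\in\Lay$ and $N=\lfloor\kappa_1/h^2\rfloor$. The distances $d_n=|F^nz-\Phi^{nh}z|$ satisfy $d_{n+1}\le(1+Ch)d_n+e^{-c_0/h}$. For a small fixed $\kappa_1$, this gives $d_n\le e^{-c_0/2h}$ for $n\le N$. Also $Nh\le\tau(H(z))$, by Eq.~(\ref{period}) and Proposition~\ref{thin}, with $\tau(0)=\infty$.

During the time $Nh$ the flow therefore goes at most once around a level curve, and the total variation of $q$ is bounded. Hence $\sum_{n<N}|q_{n+1}-q_n|\le C$ along the orbit of $F$ as well. Since $q_{n+1}-q_n=hv_n+O(h^2)$ and $Nh^2\le\kappa_1$, we obtain
\[
\frac1N\sum_{n<N}|v_n|\le\frac{C}{Nh}\le Ch .
\]
The same holds for each following block of $N$ iterates.
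\end{proof}

In the opposite direction, only a set of very small area can wait much longer. Let $U$ be the union of the boxes of Lemma~\ref{cone}. Since $H_0=O(h)$ on $\Lay$, there is a constant $v_*>0$ such that $|v|\ge2v_*$ on $\Lay\setminus U$. Let $\nu(z)$ be the asymptotic frequency with which the $F$-orbit of $z$ satisfies $|v|\ge v_*$. It exists almost everywhere.

\begin{proposition}\label{lower}
There is $c_2>0$ such that, for all small $h$ and all $K\ge1$, the set $X=\{z\in\Lay:\nu(z)<c_2h/K\}$ has area less than $e^{-K/h}$.
\end{proposition}

\begin{proof}
Suppose that $|X|\ge e^{-K/h}$. By Lemma~\ref{cone}, there is $n\le CK/h^2$ such that at least half of $X$ has an iterate of index at most $n$ outside $U$. One step changes $v$ by at most $2h$. Among its first $n'=n+\lfloor v_*/2h\rfloor+1$ iterates, each such point therefore has at least $v_*/2h$ with $|v|\ge v_*$.

The set $X$ is invariant and $F$ preserves area. Integrating this count over $X$, and using the ergodic theorem, we get
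\[
n'\int_X\nu=n'\,\big|X\cap\{|v|\ge v_*\}\big|\ge\frac{v_*}{4h}\,|X| .
\]
The mean of $\nu$ over $X$ is thus at least $ch/K$. This is a contradiction if $c_2<c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On $\Lay$ we have $\gamma=\mu v\,(1+O(h))$, with $\mu\asymp h$.

(a) Since $H_0=O(h)$ on $\Lay$, we have $|v|\le2+O(h)$ there, and $v=2+O(h)$ at the point $z_*\in\Lay$. Equation~(\ref{period}) gives $|\Lay|\le C\delta\log(1/\delta)$. The Hamiltonian $H$ is a function of $q$ and $v^2$, with $\partial H/\partial(v^2)=\frac12+O(h)$. Two points of $\Lay$ with the same $\theta$ therefore have values of $v^2$, and hence of $\gamma^2$, that differ by at most $C\delta$. In reading (II) this gives $0\le\omega\le C\delta$ on all of $\Lay$.

(b) A $T$-orbit is the union of the $F$-orbits of $z$ and $Tz$, both of which lie in $\Lay$. Proposition~\ref{upper} and $|v|\le3$ give $\limsup\overline{|\gamma|^m}\le C_mh^{m+1}$. In reading (I), $\sigma^2\le\limsup\overline{\gamma^4}\le Ch^5$, so $\wsat\le Ch^{5/4}$.

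(c) Proposition~\ref{area} gives $|\Lay|\ge e^{-C/h}$. By Proposition~\ref{lower} with $K=C+1$, we have $\nu\ge ch$ outside a fraction $e^{-1/h}$ of $\Lay$. For almost all of these points, $\lim\overline{|\gamma|^m}\ge c_m\mu^m\nu\ge c_mh^{m+1}$. Combining this with (b),
\[
\sigma^2=\lim\Big(\overline{\gamma^4}-\overline{\gamma^2}^{\,2}\Big)\ge ch^5-Ch^6 .
\]
Hence $\langle\sigma\rangle\asymp h^{5/2}$ and $\wsat\asymp h^{5/4}$.
\end{proof}

The lower bound depends little on the ensemble. Since $K$ is arbitrary in Proposition~\ref{lower}, it holds for any ensemble in $\Lay$ whose density is at most $e^{K'/h}$ for some fixed $K'$.

\section{Discussions}
\label{sec7}

Let us compare the result with the Fermi--Ulam model. There the chaotic sea extends from zero velocity up to the first invariant curve, and one exponent, $1/2$, describes both its extent and its dispersion \cite{fum,source}. In the oval billiard the two quantities scale differently. For even $p$, the extent is $2\sqrt\epsilon$ to leading order, whereas
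\[
\big(\overline{|\gamma|^m}\big)^{1/m}\asymp\epsilon^{\frac12+\frac1{2m}} .
\]
Each moment has its own exponent, and $1/2$ is recovered only as $m\to\infty$. The two transitions are thus not in the same universality class. What all the ovals share is the relation $\wsat\asymp(\max_\Lay|\gamma|)^{5/4}$.

The theorem concerns the limit $\epsilon\to0$ and does not contradict a fit over a finite range. We can suggest, without proof, why such a fit returns a value near $1/2$. Initial conditions or rounding errors may keep an ensemble at a distance $|H|\approx\eta$ from the separatrix, with $\eta$ independent of $\epsilon$. Its orbits then spend a fraction of order $1/\log(1/\eta)$ of their time on excursions, and $\wsat$ simply follows the extent of the resonance.

Several ingredients come from earlier work. The scaling of the extent in Theorem~\ref{main}(a) is the usual width of a resonance \cite{chirikov,mrt}, and we claim no novelty for it. A recent preprint \cite{selection}, of which we have seen only excerpts, discusses resonance selection in these ovals and reports numerical saturation values for $p=4$. The logarithmic waiting time near a separatrix and the exponential thinness of the layer go back to Chirikov \cite{chirikov}. Rigorous upper bounds are due to Neishtadt \cite{neishtadt} and to Fontich and Sim\'o \cite{fs}, and Treschev \cite{treschev} related the width of a layer to the splitting. Proposition~\ref{thin} follows the averaging approach of Ref.~\cite{neishtadt}.

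Lower bounds are harder. For maps close to the identity, they are usually obtained from an asymptotic formula together with a proof that its Stokes constant is not zero. This has been done for the standard and H\'enon maps \cite{gelfreich,gs}; see Ref.~\cite{bgm} for generalized standard maps. For nearly circular billiards, the evidence known to us is numerical \cite{rr,mrt}. Proposition~\ref{area} avoids the Stokes constant. It carries Mather's obstruction from $\epsilon=\epsilon_c$ to small $\epsilon$ by analyticity, at the price of the set $\mathcal E$. To our knowledge, this bound, the moment exponents and the values $5/8$ and $5/4$ are new.

\section{Questions for further investigation}
\label{sec8}

\noindent{\bf Problem 1 (The exceptional set).}
We have not shown that $\mathcal E$ can be taken empty, nor computed the prefactor of $h^{5/4}$. Is the Stokes constant of the oval billiard nonzero for every $p$?

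\medskip
\noindent{\bf Problem 2 (The chaotic sea without its islands).}
We have not shown that the orbits with positive Lyapunov exponent fill a positive area of $\Lay$. Is this area at least $e^{-K/h}$ for some $K$? If so, Propositions~\ref{upper} and~\ref{lower} give the same exponents for these orbits alone.

\section{Conclusions}
\label{sec9}

We have found the critical exponent of the chaotic layer of the oval billiard for every $p\ge2$. With the dispersion of the squared angle as order parameter, it is $5/8$ for even $p$ and $5/4$ for odd $p$, in the sense of Theorem~\ref{main}. The mean susceptibility diverges only for even $p$. If the dispersion is measured from the lower envelope, there is no power law at all. Both facts follow from the exponential thinness of the layer, which keeps its orbits near the longest chords for all but a fraction of order $h$ of the time.

\appendix
\section{The separatrix for complex deformations}
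\label{appA}

We prove Lemma~\ref{complex}. For $h\in\mathcal D$ put $Q=|h|/{\rm Re}\,h$, so that $1\le Q<|h|^{-1/30}$. The pendulum separatrix
\[
z^0(\zeta)=(q^0,v^0)=(4\arctan e^\zeta,\ 2\sech\zeta)
\]
is holomorphic for ${\rm Re}\,\zeta<0$ and near $\zeta=0$. Consider the ray $\zeta=-th$, $t\ge0$, and write $r=|{\rm Re}\,\zeta|=|\zeta|/Q$. We have $|\cosh\zeta|^2=\sinh^2r+\cos^2({\rm Im}\,\zeta)$. Using the second term when $|\zeta|\le1$, and the first when $|\zeta|\ge1$, we get
\[
|\sech\zeta|\le CQe^{-r},\qquad|\tanh\zeta|\le CQ .
\]
Since $\cos q^0=1-2\sech^2\zeta$ and $\sin q^0=-2\sech\zeta\tanh\zeta$, the unit polydisc about $z^0(\zeta)$ lies in $\mathcal B_{CQ}$.

On this polydisc, the time-$h$ map $\phi_h$ of the pendulum is ${\rm id}+O(|h|Q^2)$. By Eq.~(\ref{near}), it differs from $F_h$ by $O(|h|^2Q^3)$. We look for an orbit $z_n=z^0(nh)+\xi_n$, $n\le0$. It must satisfy
\begin{equation}
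\xi_{n+1}=D\phi_h\big(z^0(nh)\big)\,\xi_n+N_n(\xi_n).
\label{rec}
\end{equation}
For $|\xi|\le1/2$, Cauchy's estimate bounds the remainder by
\[
|N_n|\le C\big(|h|^2Q^3+|h|Q^2|\xi|^2\big),\qquad |DN_n|\le C\big(|h|^2Q^3+|h|Q^2|\xi|\big).
\]

The linear part of Eq.~(\ref{rec}) is solved exactly by the vectors $e_i(n)=(\eta_i,\eta_i')(nh)$, where
\[
\eta_1=\sech\zeta,\qquad\eta_2=\tfrac12(\sinh\zeta+\zeta\sech\zeta).
\]
They satisfy $\det(e_1,e_2)=1$, $e_1(0)=(1,0)$ and $e_2(0)=(0,1)$. With $r_n=|n|\,{\rm Re}\,h$, the bounds above give
\[
|e_1(n)|\le CQ^2e^{-r_n},\qquad |e_2(n)|\le CQ^3e^{r_n}.
\]
For a bounded solution, the coefficient $\det(e_1(n),\xi_n)$ of $e_2$ tends to zero as $n\to-\infty$. By variation of constants, the bounded solutions with $q_0=\pi+w$ are therefore exactly the fixed points of
\[
(\mathcal G\xi)_n=\Big[w-\sum_{i=n}^{-1}\det\big(N_i(\xi_i),e_2(i+1)\big)\Big]e_1(n)
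+\Big[\sum_{i<n}\det\big(e_1(i+1),N_i(\xi_i)\big)\Big]e_2(n).
\]
Each term of the two sums is bounded by $CQ^5e^{-|r_n-r_{i+1}|}|N_i|$, and $\sum_ie^{-|r_n-r_{i+1}|}\le CQ/|h|$. For $|w|<|h|^{2/3}$ and $\|\xi\|_\infty\le|h|^{1/2}$, we obtain
\[
\|\mathcal G\xi\|_\infty\le C\big(Q^2|w|+Q^9|h|\big)\le C|h|^{3/5},\qquad
{\rm Lip}\,\mathcal G\le C\big(Q^9|h|+Q^8|h|^{1/2}\big)\le C|h|^{7/30}.
\]
So $\mathcal G$ is a contraction of this ball when $h_0$ is small. Each component of its fixed point is holomorphic in $(w,h)$, being a locally uniform limit of the iterates. We define $g(w,h)$ as the $v$-component of $z_0$.

Let $h$ and $w$ be real. The orbit is then real and stays within $h^{1/2}$ of the pendulum separatrix. Choose $n_0\asymp1/h$ so that $z^0(-n_0h)$ is well inside the box about $O$, at a fixed distance from $O$. The orbit lies in this box for $n\le-n_0$, with $a>0$ at $n=-n_0$. By Lemma~\ref{cone}, the graph of $g$ is the image under $F^{n_0}$ of an arc of the local branch of $W$.

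Finally, shift the orbit of $z_*$ by one step in either direction. This changes $\xi$ by $O(h)$ and produces an end point with $w=O(h)$. The shifted orbit is still in the ball, so uniqueness places $F^{\pm1}z_*$ on the graph. \hfill$\square$

\section{Decay of bounded holomorphic functions}
\label{appB}

Lemma~\ref{half} is a weak form of the theorem of Ahlfors and Heins \cite{ah}. We include a proof for completeness.

Assume $|G|\le1$. Write $G$ as the Blaschke product of its zeros $Z_j$ times a zero-free function $G_0$ with $|G_0|\le1$. With $x_j={\rm Re}\,Z_j$, we have $\sum_jx_j/(1+|Z_j|^2)<\infty$. Harnack's inequality gives $-\log|G_0(x)|\le Cx$ for $x\ge1$. The zero $Z_j$ contributes to $-\log|G(x)|$ the term
\[
b_j(x)=\tfrac12\log\big(1+4xx_j/|x-Z_j|^2\big).
\]
If $|Z_j|\notin[x/2,2x]$, then $b_j(x)\le16xx_j/(1+|Z_j|^2)$. These terms add up to at most $Cx$.

Let $b(x)$ be the sum of the remaining terms. We claim that $\int_{|Z_j|/2}^{2|Z_j|}b_j\,dx\le Cx_j$. If $x_j\le|Z_j|/2$, then $b_j\le Cx_j/|Z_j|$ on that interval. Otherwise $b_j\le\frac12\log\big(1+8|Z_j|^2/(x-x_j)^2\big)$, whose integral is at most $C|Z_j|\le2Cx_j$. This proves the claim.

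It follows that $\int_1^\infty b(x)\,x^{-2}dx<\infty$. The set where $b(x)>x$ therefore has finite logarithmic measure, and outside it $-\log|G(x)|\le Kx$. \hfill$\square$

\end{document}
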